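# Sharp effective equidistribution of word balls in groups of polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuillard proved, without a rate, that word balls of a dense nilpotent group equidistribute. We prove an effective version for every finitely generated virtually nilpotent group. In class $s\ge2$ the relative error for smooth test functions is $O(n^{-1/s})$ whenever any power saving is possible, and the exponent $1/s$ is optimal. For random subgroups of a simply connected nilpotent Lie group we find the critical scale of equidistribution, answering a question of Aka, Breuillard, Rosenzweig and de Saxcé. We also improve the error term in Pansu's growth theorem from $O(n^{d-1/s})$ to $O(n^{d-1/(s-1)})$ for all $s\ge3$.

## 1. Introduction

Let $\Gamma$ be generated by a finite symmetric set $S\ni1$, and let $\phi:\Gamma\to G$ be a homomorphism with dense image in a locally compact group. Put
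$$\mu_n(B)=|S^n\cap\phi^{-1}(B)|.$$
We write $\operatorname{vol}$ for Haar measure, $d(\cdot)$ for the degree of polynomial growth, and $C^j$ for the lower central series.

### Previous results

Suppose that $\Gamma$ is nilpotent and that $G$ is a closed subgroup of a simply connected nilpotent Lie group. Breuillard [Br1] proved that
$$\mu_n(B)/n^{d(\Gamma)-d(G)}\to c\operatorname{vol}(B)$$
for bounded Borel sets $B$ with negligible boundary. His proof uses unique ergodicity and gives no rate.

Aka, Breuillard, Rosenzweig and de Saxcé [ABRS, §5.3] suggested that a polynomial rate holds for Diophantine dense subgroups, and perhaps for random subgroups of any nilpotent Lie group. Bénard and Breuillard [BB] have an effective local limit theorem for random walks. I know of no earlier rate for word balls in the generality of [Br1].

When $G$ is trivial, the statement is Pansu's theorem $|S^n|\sim cn^d$ [Pa]. There the error is $O(n^{d-1})$ in class at most $2$, by Stoll [St]. In class $s\ge3$, Breuillard and Le Donne [BL] obtained $O(n^{d-2/(3s)})$. The best bound known to me is Gianella's $O(n^{d-1/s})$ [Gi], as quoted in [Bo]. Bodart [Bo] treats virtually nilpotent groups, with a saving of at most $1/s$ when $s\ge3$.

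### New results

From now on $\Gamma$ is infinite and virtually nilpotent, and $G$ is an arbitrary locally compact group. Fix a torsion-free normal subgroup $\Lambda$ of finite index that is nilpotent of class at most $s$, where $s\ge2$. Set $D=d(\Gamma)-d(G)$ and
$$\kappa=\begin{cases}1/(s-1)&\text{if }s\ge3\text{ and }\phi(C^s\Lambda)\text{ is relatively compact},\\ 1/s&\text{otherwise.}\end{cases}$$

If $G$ is a Lie group, give it a left-invariant Riemannian distance, infinite between components. Define
$$r(m)=\sup_{\operatorname{dist}(1,g)\le1}\operatorname{dist}(g,\phi(S^m)).$$
By density, $r(m)\to0$. Let $\partial_rB$ be the set of points at distance at most $r$ from both $B$ and its complement.

**Theorem A.** There is $c>0$ with the following properties.

**(a) Balls and thin shells.** Let $B\subset G$ be a relatively compact Borel set with negligible boundary. Then $n^{-D}\mu_n(B)\to c\operatorname{vol}(B)$. If $D\ge1$, $1\le n'<n$ and $(n-n')/n^{1-\kappa}\to\infty$, then
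$$\frac{\mu_n(B)-\mu_{n'}(B)}{n^D-n'^D}\to c\operatorname{vol}(B).$$

**(b) Error term for sets.** Let $G$ be a Lie group and $K\subset G$ compact. For all Borel $B\subset K$ and $1\le m\le n$,
$$|n^{-D}\mu_n(B)-c\operatorname{vol}(B)|\ll_K\Big(n^{-\kappa}+\frac mn\Big)\operatorname{vol}(B)+\operatorname{vol}(\partial_{r(m)}B).$$

**(c) Error term for smooth functions.** Suppose moreover that $r(m)\ll m^{-\beta}$ for some $\beta>0$, and let $\ell=\lceil1/\beta\rceil$. For $f\in C^\ell(G)$ supported in $K$,
$$\Big|n^{-D}\mu_n(f)-c\int f\Big|\ll_K n^{-\kappa}\|f\|_{C^\ell}.$$
Conversely, if such a bound holds for all $K$ with some $\ell$ and some positive exponent in place of $\kappa$, then $r(m)\ll m^{-\beta}$ for some $\beta>0$.

Taking $G$ trivial gives the following.

**Corollary B.** If $\Gamma$ is virtually nilpotent of class $s\ge3$, then
$$|S^n|=cn^{d(\Gamma)}+O\big(n^{d(\Gamma)-1/(s-1)}\big).$$

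**Theorem C.** Both values of $\kappa$ in Theorem A(c) are optimal, for every $s$ for which they occur. In each case there is an example, with $\Gamma$ nilpotent of class $s$ and $G$ a closed subgroup of a simply connected nilpotent Lie group, in which $r(m)\ll1/m$ and
$$c\int f-n^{-D}\mu_n(f)\asymp n^{-\kappa}\qquad(n\to\infty)$$
for some $f\in C_c^\infty(G)$.

Now let $G\ne1$ be a connected, simply connected nilpotent Lie group of class at most $s$. Let $S=\{1,g_1^{\pm1},\dots,g_k^{\pm1}\}\subset G$, and let $\phi$ be the inclusion. Write $\theta_i$ for the image of $g_i$ in $G/[G,G]\cong\mathbb R^a$. If $\Gamma$ is dense, we may reorder and choose coordinates so that $\theta_1,\dots,\theta_a$ is the standard basis. For $\beta>0$ consider the condition
$$\max_{i>a}\operatorname{dist}(\xi\cdot\theta_i,\mathbb Z)\gg\|\xi\|^{-1/\beta}\qquad(\xi\in\mathbb Z^a\setminus\{0\}).\tag{$D_\beta$}$$

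**Theorem D.**

**(a)** For dense $\Gamma$, the bound $r(m)\ll m^{-\beta}$ is equivalent to $(D_\beta)$. If it holds, then for a fixed convex body $Q$ in the Lie algebra, for $g$ in a compact set and for $n^{-\beta}\le\varepsilon\le1$, the set $B=g\exp(\varepsilon Q)$ satisfies
$$\mu_n(B)=cn^D\operatorname{vol}(B)\Big(1+O\big(n^{-1/s}+(\varepsilon n^\beta)^{-1/(1+\beta)}\big)\Big).$$

**(b)** If $k>a$, almost every $k$-tuple generates a dense subgroup and satisfies $(D_\beta)$ for all $0<\beta<k/a-1$. Every $k$-tuple generating a dense subgroup has $r(n)\gg n^{-(k/a-1)}$.

Thus random subgroups equidistribute with a power saving at every scale $n^{-t}$ with $0\le t<k/a-1$, and miss entire balls of radius $n^{-t}$ when $t>k/a-1$. This confirms the suggestion of [ABRS] about random subgroups.

Their suggestion about Diophantine subgroups needs a correction. They call $\Gamma$ Diophantine if nontrivial elements of $S^n$ stay polynomially far from $1$. If $\omega$ is a Liouville number, the dense subgroup $\mathbb Z^2+\mathbb Z(\sqrt2,\omega)$ of $\mathbb R^2$ has this property. It fails every $(D_\beta)$, so it has no polynomial rate.

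The conjectured error $O(n^{d-1})$ in Corollary B is not reached here. The groups $G$ in Theorem C are disconnected, and I do not claim that $\kappa$ is optimal for connected $G$.

### Method

We replace ergodic theory by a tiling argument, which reduces Theorem A to a volume estimate. Word length differs from Pansu's limit norm by a relative error $O(n^{-1/s})$. We show that this error is much smaller except near endpoints of degenerate paths, and that these endpoints have small measure.

Implied constants may depend on the fixed data and on the bounds in the hypotheses. We take $n$ large throughout.

## 2. Words and paths

### Background

The following facts are standard; see [Ra], [Gu], [Pa] and [Br2].

The group $\Lambda$ is a cocompact lattice in a simply connected nilpotent Lie group $N$, which we identify with its Lie algebra. Both $C^j\Lambda$ and $\Lambda\cap C^jN$ are lattices in $C^jN$.

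Choose subspaces with $C^jN=V_j\oplus C^{j+1}N$, and a Euclidean norm making them orthogonal. Write $z=\sum z_j$ with $z_j\in V_j$, and put
$$\bar z=z_1,\qquad \delta_tz=\sum t^jz_j,\qquad \langle z\rangle=\max_j\|z_j\|^{1/j}.$$
The graded group law $*$ on $N$ has the $\delta_t$ as automorphisms. For bounded $z,z'$, the Baker–Campbell–Hausdorff formula gives
$$\delta_{1/n}(\delta_nz\cdot\delta_nz')=z*z'+O(\|z'\|/n).\tag{1}$$
The original and graded brackets agree on $V_1\times V_{s-1}$, and $V_s$ is central for both laws.

Let $|\cdot|$ be word length with respect to $S$. Fix a bounded Borel set $F\ni1$ with $N=\bigsqcup_{\lambda\in\Lambda}\lambda F$, and set $|z|=|\lambda|$ for $z\in\lambda F$. By Guivarc'h's estimates, a product $z$ of $m$ elements of a fixed compact set has $\langle z\rangle\ll m$, and
$$1+|z|\asymp1+\langle z\rangle,\qquad \big||zz'|-|z|\big|\ll1+\langle z'\rangle.\tag{2}$$
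The second estimate follows from the first, because for $z=\lambda f$ with $f\in F$ its left side is at most $|fz'|$.

A *path* is a Lipschitz map $x:[0,T]\to V_1$ with $x(0)=0$. Let $E(x)$ be the endpoint of its horizontal lift to $(N,*)$. Thus $E$ takes a segment with increment $v$ to $v$, and concatenation to the product $*$.

Let $(e_i)$ be any orthonormal basis of $V_1$, and let $x_i$ be the coordinates of $x$. For $I=(i_1,\dots,i_j)$, let $e_I$ be the graded bracket $[e_{i_1},[\dots,e_{i_j}]\dots]$. The Chen–Strichartz formula [Str] states that
$$E(x)_j=\sum_{|I|=j}c_I(x)e_I.\tag{3}$$
Here $c_I(x)$ is a universal linear combination of the integrals $\int_{t_1<\dots<t_j}dx_{i'_1}\cdots dx_{i'_j}$, where $I'$ runs over the permutations of $I$.

**Lemma 1.** For paths of bounded length on a common interval,
$$\|E(x)-E(x')\|\ll\|x-x'\|_\infty,\qquad |c_I(x)|\ll\min_{i\in I}\|x_i\|_\infty.$$

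*Proof.* Integrating first in $t_i$ gives
$$\Big|\int_{t_1<\dots<t_j}df_1\cdots df_j\Big|\le2\|f_i\|_\infty\prod_{l\ne i}\operatorname{Var}(f_l).$$
Both claims follow from this, (3) and multilinearity. ∎

**Lemma 2.** Let $a_1,\dots,a_k$ lie in a fixed finite subset of $\Lambda$, with $k\ll n$. Let $x$ be the polygon with successive edges $\bar a_i/n$. Then $\delta_{1/n}(a_1\cdots a_k)=E(x)+O(1/n)$.

*Proof.* The points $z^{(i)}=\delta_{1/n}(a_1\cdots a_i)$ are bounded. By (1),
$$z^{(i)}=z^{(i-1)}*(\bar a_i/n)+O(n^{-2}).$$
Multiply on the right by the bounded element $(\bar a_{i+1}/n)*\dots*(\bar a_k/n)$ and sum the resulting telescoping differences. ∎

### The limit norm

We use loop erasure, as in [Bo]. Let $q=[\Gamma:\Lambda]$. List all pairs $(u_i,w_i)$, $1\le i\le p$, of words of length at most $q$ such that $w_i$ is nonempty and represents an element of $\Lambda$. Let $l_i$ be the length of $w_i$, and put
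$$b_i=u_iw_iu_i^{-1}\in\Lambda,\qquad v_i=\bar b_i/l_i.$$

Consider a nonempty word representing an element of $\Lambda$. Cut it at its first return to a previously visited coset of $\Lambda$. This writes it as $u_iw_iu'$, which equals $b_i\cdot u_iu'$ in $\Gamma$. By induction, every $\lambda\in\Lambda$ can be written as
$$\lambda=b_{i_1}\cdots b_{i_k},\qquad l_{i_1}+\dots+l_{i_k}=|\lambda|.\tag{4}$$

The convex hull of the $v_i$ is symmetric and spans $V_1$, so it is the unit ball of a norm. Let $L(x)$ be the length of $x$ in this norm, and set
$$\rho(z)=\inf\{L(x):E(x)=z\}.$$
This Carnot–Carathéodory norm is continuous, symmetric and subadditive for $*$. It satisfies $\rho(\delta_tz)=t\rho(z)$ and $\rho(z)\asymp\langle z\rangle$.

**Lemma 3.**

(i) If $\lambda\in\Lambda$ and $|\lambda|\ll n$, there is a path $x$ with $L(x)\le|\lambda|/n$ and $E(x)=\delta_{1/n}\lambda+O(1/n)$.

(ii) If $L(x)\ll1$, there is a word of length at most $nL(x)+O(\sqrt n)$ representing some $\lambda\in\Lambda$ with $\delta_{1/n}\lambda=E(x)+O(1/n)$. For each $t$, some prefix of this word represents an element $\lambda_t\in\Lambda$ with $\bar\lambda_t/n=x(t)+O(n^{-1/2})$.

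*Proof.* Part (i) follows from (4) and Lemma 2. Part (ii) combines Stoll's reduction of the number of segments [St] with subdivision, as in [BL].

Parametrize $x$ by arc length on $[0,T]$, where $T=L(x)$. On each of $n$ equal subintervals, write the increment as $\sum\tau_iv_i$ with $\tau_i\ge0$ and $\sum\tau_i=T/n$. This gives a polygon on $[0,T]$ with velocities among the $v_i$, uniformly within $O(1/n)$ of $x$. By Lemma 1, $E$ has changed by $O(1/n)$.

Cut this polygon into $J=\lceil\sqrt n\rceil$ blocks of equal duration. Within one block, let $T_i$ be the total duration of the segments of type $i$. For $i\ne j$, let $T_{ij}$ be the sum of the products of durations over all pairs formed by a segment of type $i$ and a later segment of type $j$. These numbers determine the first two components of $E$ of the block, and $T_{ij}+T_{ji}=T_iT_j$.

Fix $i$ and the durations of all segments of other types. Then $T_i$ and the $T_{ij}$ are $p$ linear forms in the durations of type $i$. By Carathéodory's theorem for cones, their values are attained by nonnegative durations of which at most $p$ are nonzero. Doing this for each $i$ in turn leaves at most $p^2$ segments in the block and preserves all $T_i$ and $T_{ij}$.

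So $E$ of each block changes only in degrees at least $3$, hence by $O(J^{-3})$. For the whole polygon, $E$ changes by $O(J^{-2})=O(1/n)$. The new polygon $y$ has $O(\sqrt n)$ segments and the same block endpoints in $V_1$.

Let $T_i(t)$ be the time that $y$ has spent on segments of type $i$ up to time $t$. Write down $b_i$ whenever $nT_i(t)/l_i$ reaches a new positive integer, and let $\lambda$ be the resulting product. The polygon with the corresponding edges $\bar b_i/n$, suitably parametrized, stays within $O(1/n)$ of $y$. Lemmas 1 and 2 give $\delta_{1/n}\lambda=E(x)+O(1/n)$.

Each segment contributes a power $b_i^e$, which we spell as $u_iw_i^eu_i^{-1}$. The total length is at most $nT+O(\sqrt n)$. For $\lambda_t$, take the prefix ending at the block endpoint nearest to $t$. ∎

## 3. Endpoints of degenerate paths

In this section $V_s\ne0$. For a compact set $X\subset V_1$, put
$$\sigma(X)=\min_{\xi\in V_s^*,\ \|\xi\|=1}\ \max\{\xi([v,y]):v\in X,\ y\in V_{s-1},\ \|y\|\le1\}.$$
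For a path $x$, let $\sigma(x)$ be $\sigma$ of its image.

By convex duality, the convex hull of the brackets in this definition contains the ball of radius $\sigma(X)$. Hence if $\sigma(X)>0$, Carathéodory's theorem writes every $y\in V_s$ as
$$y=\sum_{i=0}^{\dim V_s}[\zeta_i,y_i],\qquad \zeta_i\in X,\quad y_i\in V_{s-1},\quad\|y_i\|\le\|y\|/\sigma(X).\tag{5}$$

For $A\ge1$ and $0<\eta\le1$, let $Y(A,\eta)\subset V_s$ be the open $A\eta$-neighbourhood of
$$\{E(x)_s:L(x)\le A,\ \sigma(x)\le A\eta\}.$$
Scaling paths shows that
$$\tau^sY(A,\eta)\subset Y(2^sA,\eta)\qquad(1\le\tau\le2).\tag{6}$$

**Proposition 4.** $\operatorname{vol}_{V_s}Y(A,\eta)\ll_A\eta\,(\log(2/\eta))^{\dim V_1}\ll\eta^{3/4}$.

This is a quantitative relative of the arguments of [LMOPV] for curves contained in proper subgroups. We use Yomdin's quantitative Sard theorem ([Y]; [YC, Chapter 7]):

> Let $\Psi:\mathbb R^h\to\mathbb R^b$, with $h\ge b$, be polynomial of degree at most $e$. Consider the points of norm at most $R$ where the singular values of $d\Psi$, in decreasing order, are at most $L_1\ge\dots\ge L_b$. Their image can be covered by $O_{h,b,e,R}\big(\sum_{i=0}^bL_1\cdots L_i\,\varepsilon^{-i}\big)$ balls of radius $\varepsilon$.

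*Proof of Proposition 4.* Let $L(x)\le A$ and $\sigma(x)\le A\eta$, and choose $\xi$ attaining $\sigma(x)$. Define $T:V_1\to V_{s-1}^*$ by $Tv=\xi([v,\cdot])$. Choose an orthonormal basis $e=(e_i)$ of $V_1$ such that the $Te_i$ are orthogonal. In this basis,
$$\|Te_i\|\,\|x_i\|_\infty\le A\eta.$$
Let $h_i$ be the least integer power of $2$ with $h_i\ge\max(\eta,\|x_i\|_\infty)$, and put $h_I=\min_{i\in I}h_i$. Then $h_i\ll1$ and
$$h_I\|Te_i\|\ll\eta\qquad\text{for every }i\in I.\tag{7}$$

Consider the polynomial map
$$\Psi_h(e,u)=\sum_{|I|=s}h_Iu_Ie_I\in V_s.$$
Its variables are the real numbers $u_I$ and arbitrary vectors $e_i\in V_1$. Its degree and coefficients are bounded. By (3) and Lemma 1, $E(x)_s=\Psi_h(e,u)$ for our basis $e$ and some bounded $u$.

We claim that $\|\xi\circ d\Psi_h\|\ll\eta$ at this point. The derivative with respect to $u_I$ is $h_I\xi(e_I)$. It is $O(h_I\|Te_{i_1}\|)$, which is $O(\eta)$ by (7).

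A derivative with respect to some $e_i$ in a unit direction $v$ is a sum of boundedly many terms $h_Iu_I\xi(\mathcal B)$. Here $\mathcal B$ is the bracket $e_I$ with one entry replaced by $v$. By the Jacobi identity, $\mathcal B$ is a universal linear combination of brackets
$$[e_{j_1},[\dots,[e_{j_{s-1}},v]\dots]],\qquad j_1,\dots,j_{s-1}\in I.$$
Each of these contributes $O(h_I\|Te_{j_1}\|)=O(\eta)$. This proves the claim.

At our point, therefore, all singular values of $d\Psi_h$ are $O(1)$ and the smallest is $O(\eta)$. For a fixed tuple $(h_i)$, Yomdin's theorem covers the images of all such points by $O(\eta^{1-\dim V_s})$ balls of radius $\eta$. Their $A\eta$-neighbourhood has volume $O(\eta)$. Finally, each $h_i$ takes $O(\log(2/\eta))$ values. ∎

## 4. Word length and volume

**Proposition 5.** For each $R$ there is $A\ge1$ with the following property. Let $\|z\|\le R$ and $\|z'-z\|\le R/n$, and put
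$$\Delta=\big|\,|\delta_nz'|/n-\rho(z)\big|.$$

(i) We have $\Delta\ll n^{-1/s}$.

(ii) If $s\ge3$, $V_s\ne0$, $n^{-1/s}\le\eta\le1$ and $z_s\notin Y(A,\eta)$, then $\Delta\ll(n\eta)^{-1/(s-1)}$.

The exponent in (i) is that of [Gi]. Part (ii) corrects errors by inserting pairs of loops, a device from the regularity theory of sub-Riemannian geodesics [LM], [HL].

*Proof.* Write $\delta_nz'\in\lambda F$. By (1) and (2), $|\lambda|\ll n$ and $\delta_{1/n}\lambda=z+O(1/n)$. Lemma 3(i) gives a path $x$ with
$$L(x)\le|\delta_nz'|/n,\qquad z=E(x)*\epsilon,\qquad\|\epsilon\|\ll1/n.\tag{8}$$
Next choose a path $x'$ with $E(x')=z$ and $L(x')\le\rho(z)+1/n$. Lemma 3(ii) gives a word $W$ of length at most $n\rho(z)+O(\sqrt n)$. By (1), it represents an element $\lambda'$ with
$$\delta_nz'=\lambda'\cdot\delta_n\epsilon',\qquad\|\epsilon'\|\ll1/n.\tag{9}$$
Since $\rho(\epsilon)\ll n^{-1/s}$ and $\langle\delta_n\epsilon'\rangle\ll n^{1-1/s}$, part (i) follows from subadditivity and (2).

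For (ii), put $\theta=(n\eta)^{-1/(s-1)}$, so that $\theta\ge n^{-1/(s-1)}\ge n^{-1/2}$. Both paths have bounded length, and $E(x)$ and $E(x')$ are within $O(1/n)$ of $z$. So if $A$ is large enough, the hypothesis on $z_s$ forces $\sigma(x)\ge\eta$ and $\sigma(x')\ge\eta$.

*Correcting the path.* By (5), $\epsilon_s=\sum[x(t_i),y_i]$ with $y_i\in V_{s-1}$ and $\|y_i\|\ll1/(n\eta)$. Choose paths of length $O(\theta)$ on which $E$ takes the values $y_i$. They are closed in $V_1$ because $s-1\ge2$.

Insert the $i$th loop at the point $x(t_i)$, and insert its reverse at the start of the path. This multiplies $E(x)$ by the central element $[x(t_i),y_i]$. After all insertions we have a path of length $L(x)+O(\theta)$ with endpoint $E(x)*\epsilon_s$. Since $\rho(\epsilon-\epsilon_s)\ll n^{-1/(s-1)}$, (8) gives
$$\rho(z)\le|\delta_nz'|/n+O(\theta).$$

*Correcting the word.* Let $\lambda_t$ be the prefixes of $W$ from Lemma 3(ii). The finite set $\{\bar\lambda_t/n\}$ has $\sigma\ge\eta-O(n^{-1/2})\ge\eta/2$, because $\eta\ge n^{-1/3}$. By (5),
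$$\epsilon'_s=\sum[\bar\lambda_{t_i}/n,\,y_i],\qquad y_i\in V_{s-1},\quad\|y_i\|\ll1/(n\eta).$$
The group $C^{s-1}N$ is abelian, so we can choose $\gamma_i\in\Lambda\cap C^{s-1}N$ with $\gamma_i=n^{s-1}y_i+O(1)$. By (2), $|\gamma_i|\ll n\theta$.

Insert a shortest word for $\gamma_i$ after the prefix $\lambda_{t_i}$, and one for $\gamma_i^{-1}$ at the start. This leaves the $V_1$-components of the other chosen prefixes unchanged. It multiplies the value of the word by the central element
$$[\bar\lambda_{t_i},\gamma_i]=n^s[\bar\lambda_{t_i}/n,y_i]+O(n).$$
After all insertions we obtain $\lambda''\in\Lambda$ with $|\lambda''|\le n\rho(z)+O(n\theta)$. By (9),
$$\lambda''^{-1}\delta_nz'=\delta_n(\epsilon'-\epsilon'_s)+y,\qquad y\in V_s,\quad\|y\|\ll n.$$
This element has $\langle\cdot\rangle\ll n^{1-1/(s-1)}+n^{1/s}\ll n\theta$. By (2), $|\delta_nz'|\le n\rho(z)+O(n\theta)$. ∎

**Proposition 6.** Let $M\le N$ be a closed connected subgroup, and put $D_M=\sum_j\dim(M\cap C^jN)$. There is $v>0$ such that
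$$\operatorname{vol}_M\{z\in M:|z|\le n\}=vn^{D_M}(1+O(n^{-1/s})).$$
If $s\ge3$ and $V_s\subset M$, the relative error is $O(n^{-1/(s-1)})$.

*Proof.* We may assume that $M$ is nontrivial. As in [Br1], we pass to its graded limit. Choose a complement $W_j$ of $M\cap C^{j+1}N$ in $M\cap C^jN$. Let $M_\infty$ be the direct sum of the projections of the $W_j$ to $V_j$. Inverting these projections gives a linear isomorphism $\iota:M_\infty\to M$, which we use to transfer the measure. We have
$$\delta_{1/n}\iota\delta_nz=z+O(\|z\|/n),$$
and $\delta_n$ has determinant $n^{D_M}$ on $M_\infty$.

The required volume is thus $n^{D_M}\operatorname{vol}(Q_n)$, where
$$Q_n=\{z\in M_\infty:|\iota\delta_nz|\le n\}.$$
By (2), the sets $Q_n$ are uniformly bounded. Put $Q=\{z\in M_\infty:\rho(z)\le1\}$ and $v=\operatorname{vol}(Q)$.

Apply Proposition 5 with $z'=\delta_{1/n}\iota\delta_nz$. Every $z$ in the symmetric difference $Q_n\triangle Q$ satisfies $|\rho(z)-1|\le\Delta$. By homogeneity,
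$$\operatorname{vol}\{z\in M_\infty:|\rho(z)-1|\le\theta\}\ll\theta\qquad(0<\theta\le1).\tag{10}$$
Proposition 5(i) now proves the first assertion.

Suppose that $s\ge3$ and $V_s\subset M$. If $V_s=0$, use the first assertion with $s-1$ in place of $s$. Otherwise, we claim that the set
$$Z=\{z\in M_\infty:|\rho(z)-1|\le\theta,\ z_s\in Y(A,\eta)\}$$
satisfies
$$\operatorname{vol}(Z)\ll\theta\eta^{3/4}\qquad(0<\theta,\eta\le1).\tag{11}$$
Indeed, consider the dilates $\delta_\tau Z$ with $\tau\in\{1,1+5\theta,1+10\theta,\dots\}\cap[1,2]$. They are disjoint, there are $\gg1/\theta$ of them, and each has volume at least $\operatorname{vol}(Z)$. By (6) they lie in
$$\{z\in M_\infty:\rho(z)\le4,\ z_s\in Y(2^sA,\eta)\}.$$
Since $V_s\subset M_\infty$, Fubini's theorem and Proposition 4 bound the volume of this set by $O(\eta^{3/4})$. This proves (11).

Let $\eta_j=2^jn^{-1/s}$ for $0\le j\le J$, where $1/2<\eta_J\le1$, and let $z\in Q_n\triangle Q$. If $z_s\notin Y(A,\eta_J)$, then $\Delta\ll n^{-1/(s-1)}$. Otherwise let $j$ be least with $z_s\in Y(A,\eta_j)$. Then
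$$\Delta\ll(n\eta_j)^{-1/(s-1)}.$$
For $j\ge1$ this is Proposition 5(ii) with $\eta_{j-1}$. For $j=0$ it is Proposition 5(i), since $(n\eta_0)^{-1/(s-1)}=n^{-1/s}$. By (10) and (11),
$$\operatorname{vol}(Q_n\triangle Q)\ll n^{-1/(s-1)}\Big(1+\sum_{j=0}^J\eta_j^{3/4-1/(s-1)}\Big)\ll n^{-1/(s-1)}.\qquad∎$$

## 5. Proof of Theorem A

For measures on $G$, write $(\tau*\nu)(B)=\int\tau(By^{-1})\,d\nu(y)$. Set $\mu_n=0$ for $n<0$.

**Proposition 7.** There are $c>0$ and a compactly supported probability measure $\nu$ on $G$ such that, for compact $K$ and Borel $B\subset K$,
$$(\mu_n*\nu)(B)=cn^D\operatorname{vol}(B)\,(1+O_K(n^{-\kappa})).$$

*Proof.* The subgroup $G_0=\overline{\phi(\Lambda)}$ is normal and of finite index, hence open. It is nilpotent and compactly generated.

Every compactly generated locally compact nilpotent group admits a continuous proper homomorphism with cocompact image to a simply connected nilpotent Lie group; see [Gu] and [Lo]. Let $\pi:G_0\to H$ be such a map.

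By Malcev rigidity [Ra, Theorem 2.11], $\pi\circ\phi|_\Lambda$ extends to a homomorphism $\Phi:N\to H$. Its image is closed, connected and cocompact, so $\Phi$ is onto. Put $M=\ker\Phi$. The Bass–Guivarc'h formula gives
$$D_M=\sum_j(\dim C^jN-\dim C^jH)=D.$$
If $\phi(C^s\Lambda)$ is relatively compact, its image in $H$ is trivial, so $V_s\subset M$. Proposition 6 therefore applies to $M$ with relative error $O(n^{-\kappa})$.

Consider
$$X=\{(z,g)\in N\times G_0:\Phi(z)=\pi(g)\},\qquad \lambda(z,g)=(\lambda z,\phi(\lambda)g).$$
Choose a linear section $\varsigma$ of $\Phi$ in exponential coordinates. The map $(h,g)\mapsto(h\,\varsigma(\pi g),g)$ identifies $M\times G_0$ with $X$. The product Haar measure is $\Lambda$-invariant, because $\lambda$ translates the base and acts on each fibre by a unipotent automorphism followed by a translation.

The set $F_X=\{(z,g)\in X:z\in F\}$ is a fundamental domain for $\Lambda$. It is relatively compact because $\pi$ is proper. Normalize the Haar measure of $M$ so that $F_X$ has measure $1$, and let $\nu$ be the projection to $G_0$ of the measure on $F_X$.

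Let $\mu_n^\Lambda(B)=|S^n\cap\Lambda\cap\phi^{-1}(B)|$. The tiles $\lambda F_X$ with $|\lambda|\le n$ partition $\{(z,g)\in X:|z|\le n\}$. Hence $\mu_n^\Lambda*\nu$ has density
$$g\mapsto\operatorname{vol}_M\{h\in M:|h\,\varsigma(\pi g)|\le n\}$$
on $G_0$. For $g$ in a compact set, (2) gives $|h\,\varsigma(\pi g)|=|h|+O(1)$. So this density is $vn^D(1+O(n^{-\kappa}))$.

Finally, let $t$ run over representatives of $\Gamma/\Lambda$ of length at most $q$. Then
$$\sum_t\phi(t)_*\mu^\Lambda_{n-q}\le\mu_n\le\sum_t\phi(t)_*\mu^\Lambda_{n+q}.$$
The sets $\phi(t)G_0$ cover each point of $G$ equally often. Convolving on the right with $\nu$ proves the proposition. ∎

For every positive measure $\tau$ and compact $K$,
$$\tau(K)\le(\tau*\nu)(K\operatorname{supp}\nu).\tag{12}$$
In particular $\mu_n(K)\ll_K n^D$.

Write $f^y(g)=f(gy)$. If $|\gamma|\le m\le n/2$, then $S^{n-m}\subset S^n\gamma\subset S^{n+m}$. Apply (12) and Proposition 7 to $\mu_{n+m}-\mu_{n-m}$. For $f$ supported in $K$ this gives
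$$|\mu_n(f^{\phi(\gamma)})-\mu_n(f)|\ll_K\|f\|_\infty\,n^D(n^{-\kappa}+m/n).\tag{13}$$

**Proof of (a).** Let $\tau_n$ be either $n^{-D}\mu_n$ or $(\mu_n-\mu_{n'})/(n^D-n'^D)$. In the second case the denominator is at least $(n-n')n^{D-1}$. So in both cases $n^{D-\kappa}$ is negligible compared with the denominator.

Proposition 7 gives $(\tau_n*\nu)(f)\to c\int f$ for $f\in C_c(G)$. By (12), the $\tau_n$ are uniformly bounded on compact sets. The functions
$$y\mapsto\tau_n(f^y)-\tau_n(f)$$
are therefore equicontinuous and locally uniformly bounded. By (13) they tend to zero on $\phi(\Gamma)$, hence everywhere. Integrating against $\nu$ gives $\tau_n(f)\to c\int f$. Approximating $1_B$ from above and below proves (a).

**Proof of (b).** By density, for each compact $K'$ there is $m_0$ such that every point of $K'$ is within distance $1$ of $\phi(S^{m_0})$. By left invariance,
$$\operatorname{dist}(y,\phi(S^{m+m_0}))\le r(m)\qquad(y\in K').\tag{14}$$
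Take $K'$ to be a compact neighbourhood of $\operatorname{supp}\nu$. Put
$$m'=m+m_0,\qquad B^+=B\cup\partial_{r(m)}B,\qquad B^-=B\setminus\partial_{r(m)}B.$$

For $y\in\operatorname{supp}\nu$, choose $\gamma_y\in S^{m'}$ with $\operatorname{dist}(y,\phi(\gamma_y))\le r(m)$. Then $\phi(\gamma)y$ and $\phi(\gamma\gamma_y)$ are within $r(m)$ of each other for every $\gamma$. Right multiplication by $\gamma_y^{\pm1}$ therefore gives
$$\mu_{n-m'}(B^-y^{-1})\le\mu_n(B)\le\mu_{n+m'}(B^+y^{-1}).$$
Integrate against $\nu$ and apply Proposition 7. When $m'>n/2$ the required lower bound is trivial, so only the upper inequality is needed. This proves (b).

**Proof of (c).** We define $C^\ell$ norms using left-invariant derivatives. Take $m=\lfloor\sqrt n\rfloor$ and $\varrho=n^{-\beta/2}$, so that $r(m)\ll\varrho$.

Fix finitely many points $p_j$ in the Lie algebra at which interpolation by polynomials of degree less than $\ell$ is uniquely solvable. For all points $p'_j$ sufficiently close to the $p_j$, there are uniformly bounded weights $a_j$ such that $P(0)=\sum a_jP(p'_j)$ for these polynomials. In particular $\sum a_j=1$.

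Fix a large constant $R$, and let $y\in\operatorname{supp}\nu$. By (14), for large $n$ there are $\gamma_j\in S^{m+m_0}$ with
$$\phi(\gamma_j)=y\exp(R\varrho\,p'_j),\qquad p'_j=p_j+O(1/R).$$
Taylor's formula gives
$$f(gy)=\sum_ja_jf(g\phi(\gamma_j))+O(\varrho^\ell\|f\|_{C^\ell}).$$
The error vanishes for $g$ outside a fixed compact set. Integrate against $\mu_n$ and use (13). Since $\varrho^\ell\le n^{-1/2}$ and $\kappa\le1/2$, we get
$$\mu_n(f^y)=\mu_n(f)+O(n^{D-\kappa}\|f\|_{C^\ell}),$$
uniformly in $y$. Integrating against $\nu$ and applying Proposition 7 proves the estimate.

Conversely, assume the estimate with some $\ell$ and some exponent $\alpha>0$. If $r(n)>0$, there is an open ball of radius $r(n)$, centred in the closed unit ball, that misses $\phi(S^n)$. It supports a bump function with $\int f\gg r(n)^{\dim G}$ and $\|f\|_{C^\ell}\ll r(n)^{-\ell}$. As $\mu_n(f)=0$, we get $r(n)^{\ell+\dim G}\ll n^{-\alpha}$. ∎

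## 6. Proof of Theorem C

Let $U_j$ denote the group of upper unitriangular $j\times j$ matrices. Take
$$\Gamma=U_s(\mathbb Z)\times U_{s+1}(\mathbb Z),\qquad N=U_s(\mathbb R)\times U_{s+1}(\mathbb R).$$
The factors have classes $s-1$ and $s$. Let $a$ and $b$ generate the centres of the two discrete factors. Let $S$ be the union of generating sets of the factors, using $\{1,a^{\pm1}\}$ for the first factor if $s=2$. Then $|a^ib^j|=|a^i|+|b^j|$.

Let $Z=\{a^ub^v:u,v\in\mathbb R\}$ and $M=\{a^{\sqrt2t}b^{-t}:t\in\mathbb R\}$. The group $G=\Gamma Z/M$ is closed in $N/M$, and the natural map $\phi:\Gamma\to G$ is injective with dense image. The identity component of $G$ is $Z/M\cong\mathbb R$. Its preimage in $\Gamma$ is generated by $a$ and $b$, and
$$\phi(a^ib^j)=i+\sqrt2j.$$
Here $D=D_M=s-1$. Since $\sqrt2$ is badly approximable, $r(m)\ll1/m$.

Apply Proposition 5(i) to each factor with its own class. There are constants $\alpha_1,\alpha_2>0$ such that
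$$|a^i|=\alpha_1|i|^{1/(s-1)}+O\big(|i|^{(s-2)/(s-1)^2}\big),\qquad |b^j|=(\alpha_2+o(1))|j|^{1/s}.$$
For $s=2$ the first formula is immediate. Its error is $o(|i|^{1/s})$, because $s(s-2)<(s-1)^2$.

Choose $f\ge0$ in $C_c^\infty(\mathbb R)$ with $\sum_jf(x+\sqrt2j)=1$ for all $x$, and extend it by zero to $G$. If $f(i+\sqrt2j)\ne0$, then $|j|=|i|/\sqrt2+O(1)$. So for some $\alpha_3>0$,
$$|a^ib^j|=\alpha_1|i|^{1/(s-1)}+(\alpha_3+o(1))|i|^{1/s}.$$
Each $i$ has total weight $1$. Solving the inequality $|a^ib^j|\le n$ for $|i|$ therefore gives, for some $\alpha_4>0$,
$$\mu_n(f)=2(n/\alpha_1)^{s-1}\big(1-(\alpha_4+o(1))n^{-1/s}\big).$$
By Theorem A(a), the leading coefficient is $c\int f$. This settles the case $\kappa=1/s$.

For the other case, let $s\ge3$, and let $(\Gamma,S,G,f)$ be the example of class $s-1$ just constructed. Replace $\Gamma$ by $\Gamma\times U_{s+1}(\mathbb Z)$, with the new factor mapped trivially. The class is now $s$, and $\kappa=1/(s-1)$.

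Use the generating set $S\times T^k$, where $T\ni1$ is a finite symmetric generating set of the new factor. This multiplies $\mu_n(f)$ by $|T^{kn}|$. By Corollary B, that factor has relative error $O((kn)^{-1/(s-1)})$, with a constant independent of $k$. For a large fixed $k$ it cannot cancel the negative term of order $n^{-1/(s-1)}$. ∎

## 7. Proof of Theorem D

By (14), changing the Riemannian metric alters $r(m)$ only by a bounded factor and a bounded shift of $m$. We may therefore assume that the quotient metric on $G/[G,G]=\mathbb R^a$ is the standard one. Let $\bar r(m)$ be the analogue of $r(m)$ in this quotient.

**Lemma 8.** Suppose that the $\theta_i$ generate a dense subgroup of $\mathbb R^a$. Then for some integer $C$,
$$\bar r(m)\le r(m),\qquad r(Cm)\le C\bar r(m).$$
In particular $\Gamma$ is dense in $G$.

*Proof.* The first inequality follows by projection. For the second, put $\mathfrak g_j=C^jG/C^{j+1}G$. We first prove the following claim.

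*If $y\in\mathfrak g_j$ and $\|y\|\ll m^j$, then some $\gamma\in C^j\Gamma$ with $|\gamma|\ll m$ has image $y+O(\bar r(m))$ in $\mathfrak g_j$.*

Fix elements $c_{j,i}\in C^j\Gamma$ whose images form a basis of $\mathfrak g_j$. By (2), $|c_{j,i}^e|\ll|e|^{1/j}$. Using products of such powers, we reduce to bounded $y$. For $j=1$ the claim is then (14) in the quotient.

For $j\ge2$, write $y=\sum_i[y_i,c_{j-1,i}]$ in $\mathfrak g_j$, with bounded $y_i\in\mathfrak g_1$. Approximate each $y_i$ within $\bar r(m)$ by the image of an element $\gamma_i$ of length $O(m)$. The product of the group commutators $[\gamma_i,c_{j-1,i}]$ proves the claim.

Now let $\operatorname{dist}(1,g)\le1$. We show by induction on $j$ that
$$g=uh\gamma,\qquad\operatorname{dist}(1,u)\ll\bar r(m),\quad h\in C^jG,\quad\gamma\in\Gamma,\quad|\gamma|\ll m.$$
For $j=1$ take $h=g$. Given such a factorization, $h=u^{-1}g\gamma^{-1}$ is a product of $O(m)$ bounded elements. Its image in $\mathfrak g_j$ is therefore $O(m^j)$. By the claim, $h=u'h'\gamma'$ with $\operatorname{dist}(1,u')\ll\bar r(m)$, $h'\in C^{j+1}G$ and $|\gamma'|\ll m$. This completes the induction.

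At $j=s+1$ we have $g=u\gamma$. Since $g$ is bounded,
$$\operatorname{dist}(g,\gamma)=\operatorname{dist}(1,g^{-1}u^{-1}g)\ll\bar r(m).\qquad∎$$

**Proof of (a).** Put $\psi(\xi)=\max_{i>a}\operatorname{dist}(\xi\cdot\theta_i,\mathbb Z)$. We use the classical transference theorem [Ca, Chapter V, Theorem XVII]:

> There is $C_0=C_0(k)$ such that, if $X>1$, $\varepsilon>0$ and $\max(X\psi(\xi),\varepsilon\|\xi\|)\ge C_0$ for all nonzero $\xi\in\mathbb Z^a$, then the points $\sum_{i>a}n_i\theta_i$ with integers $|n_i|\le X$ are $\varepsilon$-dense modulo $\mathbb Z^a$.

Under $(D_\beta)$ the hypothesis holds with $\varepsilon=C_1X^{-\beta}$, for a large constant $C_1$. The integer translations needed to reach the unit ball have size $O(X)$. Hence $\bar r(m)\ll m^{-\beta}$.

Conversely, assume this bound and let $\xi\ne0$. Choose $m\asymp\|\xi\|^{1/\beta}$ with $\|\xi\|\bar r(m)\le1/4$. Approximating the point $\xi/(2\|\xi\|^2)$ gives a sum $v$ of at most $m$ vectors $\pm\theta_i$ with $\operatorname{dist}(\xi\cdot v,\mathbb Z)\ge1/4$. Thus $m\psi(\xi)\ge1/4$, which is $(D_\beta)$. Lemma 8 now gives the stated equivalence.

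For $B=g\exp(\varepsilon Q)$ and $r=O(\varepsilon)$, convexity gives $\operatorname{vol}(\partial_rB)\ll(r/\varepsilon)\operatorname{vol}(B)$. Apply Theorem A(b) with
$$m=\lceil(n/\varepsilon)^{1/(1+\beta)}\rceil\le n.$$
Both $m/n$ and $r(m)/\varepsilon$ are $O((\varepsilon n^\beta)^{-1/(1+\beta)})$. This proves (a).

**Proof of (b).** For almost every tuple, $\theta_1,\dots,\theta_a$ is a basis. Fix it, and consider the remaining $\theta_i$ modulo $\mathbb Z^a$. For each $\xi\ne0$, the event $\psi(\xi)\le\|\xi\|^{-1/\beta}$ has measure $O(\|\xi\|^{-(k-a)/\beta})$. This is summable over $\xi$ when $\beta<k/a-1$. Also, almost surely $\psi(\xi)>0$ for every $\xi\ne0$.

The Borel–Cantelli lemma therefore gives $(D_\beta)$ almost surely, and we apply this to a sequence of exponents increasing to $k/a-1$. Density follows from Kronecker's theorem and Lemma 8.

Finally, a fixed bounded subset of $\mathbb R^a$ contains $O(n^{k-a})$ points $\sum n_i\theta_i$ with $|n_i|\le n$. Indeed, once $n_{a+1},\dots,n_k$ are chosen, there are $O(1)$ choices for the other coefficients. Comparing volumes gives $n^{k-a}\bar r(n)^a\gg1$. Hence $r(n)\gg n^{-(k/a-1)}$. ∎
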